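\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Complete control of chiral and antichiral currents of interacting bosons in a two-leg ring ladder by switching the drive frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider interacting bosons on two coupled $N$-site rings with Peierls phase $\theta$, where a cosine drive shifts the energy of all rungs but one. We prove that switching the drive frequency between two arbitrary values steers every mean-field state exactly to every other if and only if the rings are coupled, their hoppings differ, and $\sin N\theta\neq0$. The criterion holds for all $N\geq3$, all interaction strengths and all nonzero drive amplitudes. At nonzero interaction it also decides when every unitary of the Bose-Hubbard ladder at fixed particle number can be generated. Periodic switching realizes every pair of mean-field dc currents in an open convex set around zero, so chiral and antichiral transport are both available, in either direction. If the drive may be paused, we obtain an explicit attainable region, which is optimal for long, weakly interacting rings and fills the kinematic range at strong interaction. We also show that particles released from one rung need a time at least proportional to $N$ to develop an appreciable net current.
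\end{abstract}

\maketitle

\section{Introduction}

Artificial gauge fields and periodic driving make it possible to direct the motion of neutral atoms in optical lattices \cite{cooper,eckardt}. Two-leg ladders support chiral currents, which have been observed at weak and at strong interaction \cite{atala,impertro}. Closing the legs into rings turns the ladder into a circuit that can carry persistent flow \cite{haug1,polo}.

Several schemes for controlling currents in a ring have been examined numerically. They use resonant modulation \cite{mizuno}, machine-learned local potentials \cite{haug2}, or the orientation of dipoles \cite{briongos}, and in the last case the dynamical Lie algebra was computed for a few small systems. Rigorous results on local control are available for single-excitation chains \cite{schirmer,wang1} and for spin networks \cite{burgarth,wang2}. Exact controllability has also been proved for the continuum nonlinear Schr\"odinger equation on a circle, with controls of unrestricted size \cite{nersesyan}. These results do not cover a bosonic ladder with a permanent interaction and one bounded control acting equally on both legs.

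Such a ladder was introduced by Lai \cite{lai}. From mean-field simulations on rings of 101 sites, Ref.~\cite{lai} concluded that the drive frequency and the Peierls phase control the two currents and select between chiral (opposite) and antichiral (parallel) flow. Here we establish a stronger form of this conclusion. At a fixed Peierls phase, switching between two frequencies controls the entire state, both in mean field and in the quantum problem, under a condition that is necessary and sufficient. We then determine which dc currents can be sustained. We also find that the short-time phase diagram of Ref.~\cite{lai} needs to be revised.

Section~\ref{model} defines the ladder and the drive. Section~\ref{result} treats the onset of currents, complete control, dc transport and its limits, in that order. Section~\ref{summary} collects the conclusions and the open questions.

\section{Theoretical Model}\label{model}

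Each ring $\nu=a,b$ has $N\geq3$ sites. The intra-ring hoppings are $J_a,J_b>0$, the inter-ring coupling is $J_c\geq0$, and the interaction $U$ is real. We set $\hbar=1$ and
\begin{equation}
\delta=J_a-J_b,\qquad J=\max(J_a,J_b),\qquad \Phi=N\theta .
\end{equation}
On the one-particle space $\mathbb C^N\otimes\mathbb C^2$ let $S|\ell\rangle=e^{-i\theta}|\ell+1\rangle$, let $p_\nu$ project on ring $\nu$, and let $D=J_ap_a+J_bp_b$. With Pauli matrices acting on the ring index, define
\begin{equation}
h=-(S+S^\dagger)\otimes D-J_c\,\sigma_x,\qquad P=|0\rangle\langle0|\otimes1 .
\end{equation}
For a matrix $A$ write $Q(A)=\sum_{ij}A_{ij}c_i^\dagger c_j$, where $c_i$ annihilates a boson on one of the $2N$ sites. The Hamiltonian of Ref.~\cite{lai} is $H_0+F(t)Q(1-P)$, with
\begin{equation}
H_0=Q(h)+V,\qquad V=\frac U2\sum_i c_i^\dagger c_i^\dagger c_ic_i .
\end{equation}
The term $F(t)Q(1)$ only produces a global phase. We drop it and identify states that differ by such a phase.

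In mean field the operators $c_i$ become amplitudes $\psi_i$, and
\begin{equation}\label{gp}
i\dot\psi=h\psi-F(t)P\psi+U|\psi|^2\psi ,
\end{equation}
with the last term taken site by site. The norm $\mathcal N=\|\psi\|^2>0$ is conserved.

The current in ring $\nu$, summed over its bonds, is
\begin{equation}
I_\nu=Q\big(iJ_\nu(S-S^\dagger)\otimes p_\nu\big).
\end{equation}
The net current of Ref.~\cite{lai} equals $-I_\nu/(N-1)$. The eigenvalues of $S$ are $e^{-iq}$, with allowed momenta $q\in\theta+2\pi\mathbb Z/N$. Writing $\langle A\rangle=\psi^\dagger A\psi/\mathcal N$, we introduce
\begin{align}
x&=\frac{I_a/J_a+I_b/J_b}{2\mathcal N}=\langle\sin q\rangle,\nonumber\\
y&=\frac{I_a/J_a-I_b/J_b}{2\mathcal N}=\langle\sin q\;\sigma_z\rangle .
\end{align}
As in Ref.~\cite{lai}, transport is chiral if the time averages obey $\bar I_a\bar I_b<0$ and antichiral if $\bar I_a\bar I_b>0$. These conditions read $|\bar y|>|\bar x|$ and $|\bar y|<|\bar x|$. The kinematic range of $(x,y)$ is the convex hull
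\begin{equation}
\mathcal R=\operatorname{conv}\{(\sin q,\pm\sin q):q\text{ allowed}\}.
\end{equation}

Fix any $\mu$, any $M\neq0$ and any $\omega_1\neq\omega_2$. A \emph{two-frequency drive} is
\begin{equation}\label{drive}
F(t)=\mu+M\cos\chi(t),\qquad \dot\chi(t)\in\{\omega_1,\omega_2\},
\end{equation}
where $\chi$ is continuous and the frequency is switched finitely often in any bounded interval. Without switching, this is the drive of Ref.~\cite{lai}.

\section{Results}\label{result}

\subsection{Flux dependence and onset of the currents}

We first ask how soon a net current can appear. Let $m=\lfloor(N-1)/2\rfloor$.

\medskip\noindent\textbf{Result 1.} \emph{Let $\psi(0)$ be supported on rung $0$, and let $F$ be any locally integrable function. Then $I_\nu(t)$ is odd and $2\pi/N$-periodic in $\theta$, so it vanishes when $\sin\Phi=0$. For every $\kappa>0$ with $4J\sinh\kappa\geq|U|\mathcal N$,}
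\begin{equation}\label{cone}
|I_\nu(t)|\leq2J\mathcal N(1+4Jt)\,e^{-\kappa m+2Jt\sinh\kappa}.
\end{equation}

Multiplying site $\ell$ by $e^{-2\pi i\ell/N}$ shifts $\theta$ by $2\pi/N$ and preserves the currents, as in the Byers-Yang argument \cite{byers}. The reflection $\ell\to-\ell$ reverses both $\theta$ and the currents. Both maps fix $\psi(0)$, which gives the first statement.

For the bound we use a weighted estimate of Lieb-Robinson type \cite{lieb}. Put $\phi_{\nu,\ell}=e^{i\ell\theta}\psi_{\nu,\ell}$ for $\ell\in\mathbb Z$. This removes $\theta$ from Eq.~(\ref{gp}), and the bond currents become $2J_\nu\operatorname{Im}(\phi_{\nu,\ell}^*\phi_{\nu,\ell+1})$. Let $r_\ell$ be the distance from site $0$ along the ring. Neighboring sites satisfy
\[
|e^{2\kappa r_{\ell+1}}-e^{2\kappa r_\ell}|\leq2e^{\kappa(r_\ell+r_{\ell+1})}\sinh\kappa .
\]
By the continuity equation, $\sum e^{2\kappa r_\ell}|\psi_{\nu,\ell}|^2$ therefore grows at a rate of at most $4J\sinh\kappa$. If $\varepsilon(t)$ denotes the exponential in Eq.~(\ref{cone}), the population at distances $r_\ell\geq m$ is at most $\mathcal N\min(1,\varepsilon^2)$.

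Next consider the odd part $d_{\nu,\ell}=\phi_{\nu,\ell}-\phi_{\nu,-\ell}$, with its norm taken over both rings and $1\leq\ell\leq m$. It vanishes initially. Its linear evolution is Hermitian except for the boundary source $-J_\nu d_{\nu,m+1}$, whose norm is at most $2J\sqrt{\mathcal N}\varepsilon$. For the interaction we use the identity
\[
\operatorname{Im}\big[(\alpha-\beta)^*(|\alpha|^2\alpha-|\beta|^2\beta)\big]=-\tfrac12\operatorname{Re}z\,\operatorname{Im}z ,
\]
where $z=(\alpha+\beta)^*(\alpha-\beta)$. For amplitudes on two distinct sites, its modulus is at most $|z|^2/4\leq\mathcal N|\alpha-\beta|^2/2$. Hence
\[
\partial_t\|d\|\leq\tfrac12|U|\mathcal N\|d\|+2J\sqrt{\mathcal N}\varepsilon ,
\]
and the condition on $\kappa$ gives $\|d\|\leq2Jt\sqrt{\mathcal N}\varepsilon$.

For $0\leq\ell<m$, the bond $(\ell,\ell+1)$ and its mirror image together carry the current
\[
2J_\nu\operatorname{Im}(d_{\nu,\ell}^*\phi_{\nu,\ell+1}+\phi_{\nu,-\ell}^*d_{\nu,\ell+1}).
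\]
These terms sum to at most $4J\sqrt{\mathcal N}\|d\|$ in modulus. The remaining one or two bonds join sites with $r_\ell\geq m$ and contribute at most $2J\mathcal N\varepsilon$. This proves Eq.~(\ref{cone}).

The chiral-antichiral diagram in Fig.~9 of Ref.~\cite{lai} uses $N=101$, $J=1$, $\mathcal N=2$, $U=0$ or $6$, and $t\leq10$. With $\sinh\kappa=3$, Eq.~(\ref{cone}) gives $|I_\nu|<10^{-11}$ throughout. The stated equations thus admit no appreciable current in that window. At any time, they also force the currents to vanish at all multiples of $\pi/101$ in $\theta$. We have not identified the origin of the currents reported there, and nothing below relies on them.

\subsection{Complete control with two drive frequencies}

Once the particles have time to explore the whole ring, the only obstructions are three symmetries.

\medskip\noindent\textbf{Result 2.} \emph{Consider the condition}
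\begin{equation}\label{cond}
J_c\neq0,\qquad J_a\neq J_b,\qquad \sin\Phi\neq0 .
\end{equation}
\emph{(a) For every $U$, it holds if and only if two-frequency drives steer every mean-field state exactly to every other state of the same norm. The initial and final values of $\chi$ modulo $2\pi$ can then be prescribed too.}

\emph{(b) For every $U\neq0$ and every particle number $n\geq2$, it holds if and only if two-frequency drives realize every unitary on the $n$-boson space exactly, up to a phase.}
\medskip

\emph{Necessity.} Call a one-particle unitary \emph{monomial} if it permutes the sites and multiplies them by phases. Such unitaries leave $V$ invariant. Put $f_\ell=S^\ell|0\rangle$, which is a site vector up to a phase and obeys $f_{\ell+N}=e^{-i\Phi}f_\ell$.

If Eq.~(\ref{cond}) fails, some nonscalar monomial involution commutes with $h$ and $P$. It is $\sigma_z$ if $J_c=0$, $\sigma_x$ if $J_a=J_b$, and $f_\ell\mapsto f_{-\ell}$ if $\sin\Phi=0$. Its eigenspaces are nonzero proper invariant subspaces, both for Eq.~(\ref{gp}) and in each $n$-boson space.

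\emph{The Lie algebra.} Assume Eq.~(\ref{cond}). Let $\mathfrak L$ be the real Lie algebra generated by $H_0$, $Q(P)$ and $Q(1)$. The bracket is the Poisson bracket in mean field and $i[\cdot,\cdot]$ in the $n$-boson space. We claim that
\[
\mathfrak g=\{A=A^\dagger:Q(A)\in\mathfrak L\}
\]
contains all Hermitian matrices. We propagate control along a chain, as in Refs.~\cite{schirmer,wang1,burgarth}. The new difficulty is that brackets with $H_0$ mix hopping and interaction terms. It is removed by the following rule:
\begin{equation}\label{echo}
A\in\mathfrak g,\ \ g=e^{iA}\text{ monomial}\ \Rightarrow\ g^\dagger hg-h\in\mathfrak g .
\end{equation}
Indeed, bracketing with $Q(A)$ preserves a finite-dimensional subspace of $\mathfrak L$ containing $H_0$. In mean field this subspace consists of the elements of degree at most four, and in the quantum case it is $\mathfrak L$ itself. Exponentiating gives $Q(g^\dagger hg)+V\in\mathfrak L$, and subtracting $H_0$ cancels $V$.

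We now unfold each ring into an open chain. For $1\leq\ell\leq m$ let $f_\ell^\pm=(f_\ell\pm f_{-\ell})/\sqrt2$, and order an orthonormal basis as
\[
(v_0,\ldots,v_{N-1})=(f_0,f_1^+,\ldots,f_m^+,[f_{m+1}],f_m^-,\ldots,f_1^-).
\]
The bracketed vector is present only for even $N$. In this basis $S+S^\dagger$ is tridiagonal. Its off-diagonal elements $\lambda_j$ equal $\sqrt2$ or $1$, except where the two halves meet. For odd $N$, the element joining $f_m^+$ to $f_m^-$ has modulus $|\sin\Phi|$. For even $N$, those joining $f_{m+1}$ to $f_m^\pm$ have moduli $|1\pm e^{i\Phi}|/\sqrt2$. All are nonzero, so we may rephase the $v_j$ to make every $\lambda_j$ positive.

The essential property of this basis is that \emph{reversing the sign of any one $v_j$ is monomial}. It either changes the sign of one site or exchanges $f_\ell$ with $\mp f_{-\ell}$.

Let $\pi_j=|v_j\rangle\langle v_j|$ and $P_j=\pi_j\otimes1$, so that $P_0=P\in\mathfrak g$. Suppose that $P_0,\ldots,P_j\in\mathfrak g$ for some $j\leq N-2$. Denote by $\rho_{x,y,z}$ the Pauli matrices on the span of $v_j$ and $v_{j+1}$. Rule (\ref{echo}) with $A=\pi(P_0+\cdots+P_j)$ gives
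\[
g^\dagger hg-h=2\lambda_j\,\rho_x\otimes D\in\mathfrak g .
\]
A commutator with $P_j$ yields $\rho_y\otimes D$. Further commutators yield $\rho_z\otimes D^2$ and then $\rho_{x,y}\otimes D^3$. Since $J_a\neq J_b$, the matrices $D$ and $D^3$ span the diagonal matrices. Thus $\mathfrak g$ contains $\rho_{x,y,z}\otimes p_\nu$ for each ring separately, and hence $P_{j+1}=P_j-\rho_z\otimes1$. This completes the induction step. Two-level algebras on the edges of a connected graph generate all traceless Hermitian matrices on its vertices, so $\mathfrak g$ contains all of these on either ring.

To join the rings, apply rule (\ref{echo}) with $A=\pi(\pi_0-\pi_1)\otimes p_a$. After subtracting a traceless matrix on ring $a$, we obtain $2J_c(\pi_0+\pi_1)\otimes\sigma_x\in\mathfrak g$. One and two commutators with $(\pi_0-\pi_2)\otimes p_a$ isolate $\pi_0\otimes\sigma_y$ and $\pi_0\otimes\sigma_x$. The graph on all $2N$ modes is now connected and $1\in\mathfrak g$, which proves the claim.

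In the quantum case it follows that $V=H_0-Q(h)\in\mathfrak L$. On the $n$-boson space, $V$ is not of the form $Q(A)$. Otherwise the states with all particles on one site would force all $A_{ii}$ to be equal, whereas moving one particle off that site changes $V$ by $-U(n-1)\neq0$.

Theorem 2(a) of Oszmaniec and Zimbor\'as \cite{oszmaniec} states that, for $n\geq2$ bosons in more than two modes, the Hamiltonians $Q(A)$ together with any Hamiltonian not of this form generate a dense subgroup of the unitary group. Therefore $\mathfrak L$ is invariant under all unitary conjugations. As it contains the identity and a nonscalar element, it consists of all Hermitian operators.

\emph{Reduction to frequency switching.} A finite family of analytic vector fields has \emph{full rank} if its Lie algebra spans every tangent space. Suppose that such a family preserves a smooth volume on a compact connected manifold. Lobry's theorem \cite{lobry} then states that any point can be joined to any other by finitely many forward-time arcs of the fields. The total time has a bound $T_*$ independent of the two points \cite{jouan}.

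Take $\mathcal M=\mathbb{CP}^{2N-1}\times S^1$ in mean field, where $\chi$ is the coordinate on $S^1$. In the quantum case replace the first factor by the projective unitary group of the $n$-boson space. Let $X_0$ and $X_P$ be the vector fields generated by $H_0$ and $Q(P)$, and put $X_\mu=X_0-\mu X_P$. The drive (\ref{drive}) switches between
\begin{equation}
Z_i=X_\mu-M\cos\chi\,X_P+\omega_i\partial_\chi,\qquad i=1,2 .
\end{equation}
Both fields preserve the product of $d\chi$ with the Liouville or Haar volume.

Their difference gives $\partial_\chi$. Brackets with $\partial_\chi$ give $\sin\chi\,X_P$ and $\cos\chi\,X_P$, and hence also $X_\mu$. An iterated bracket of $X_\mu$ and $X_P$ with $k$ entries $X_P$ thus occurs in the Lie algebra multiplied by $\cos^k\chi$, and also multiplied by $\sin^k\chi$. These factors never vanish together. At every point the span therefore contains $\partial_\chi$ and all fields generated by $\mathfrak L$. It has full rank by the preceding step, and Result 2 follows.

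In particular, every instantaneous pair $(x,y)\in\mathcal R$ can be reached from a self-trapped state, however weak the drive. The dc offset $\mu$ plays no role in the criterion.

\subsection{Chiral and antichiral dc currents}

We next show that the currents can be sustained. From here on we work in mean field and assume Eq.~(\ref{cond}).

We need the nonlinear Bloch waves
\[
(\psi_{a,\ell},\psi_{b,\ell})=\sqrt{\frac{\mathcal N}{2N}}\,e^{i(q-\theta)\ell}\big(\sqrt{1+s},\pm\sqrt{1-s}\big).
\]
Substitution in Eq.~(\ref{gp}) shows that they are stationary at $F=0$ when
\begin{equation}\label{bloch}
\delta\cos q=s\left(u\pm\frac{J_c}{\sqrt{1-s^2}}\right),\qquad u=\frac{U\mathcal N}{2N}.
\end{equation}
For each allowed $q$ and each sign, the intermediate value theorem gives a solution with $|s|<1$. It carries the currents $(x,y)=(\sin q,s\sin q)$. Let $\mathcal B$ be the convex hull of all these Bloch points.

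The Bloch points are not collinear. Some allowed $q$ has $\sin2q\neq0$, since otherwise $N=4$ and $\Phi\in2\pi\mathbb Z$. For this $q$ the two signs in Eq.~(\ref{bloch}) give different values of $s$, and hence two points on a vertical line. Because $N\geq3$, another allowed momentum has a different sine.

Fix an initial state and $\chi(0)=0$. A \emph{cycle} is a two-frequency drive of duration $T>0$ that returns the system to this point of $\mathcal M$. Repeating it gives a periodic drive and exactly periodic currents. Let $\mathcal K$ be the closure of the set of averages $(\bar x,\bar y)$ over cycles.

\medskip\noindent\textbf{Result 3.} \emph{For every $U$, $\mu$, $M\neq0$ and $\omega_1\neq\omega_2$:}

\emph{(a) $\mathcal K$ is convex and contains all long-time limit points of $(\bar x,\bar y)$, for all two-frequency drives and all initial states of norm $\mathcal N$.}

\emph{(b) Every interior point of $\mathcal K$ is exactly the average over some cycle.}

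\emph{(c) The origin is an interior point of $\mathcal K$.}
\medskip

Thus $\bar I_a$ and $\bar I_b$ can be set independently near zero, with all four combinations of signs. The proof borrows the viewpoint of rotation sets \cite{ziemian} and, in part (c), Ma\~n\'e's action potential \cite{mane}.

For (a), concatenating many copies of two cycles approximates any convex combination of their averages. By Result 2, any finite trajectory can be completed to a cycle by adding a time of at most $2T_*$. The added pieces do not affect long-time averages.

For (b), let $\Sigma\subset\mathbb R^3$ be the set of vectors $(T,\int x\,dt,\int y\,dt)$ over all cycles. It is closed under addition. We first show that it contains a ball.

Extend the fields to $\tilde Z_i=(Z_i;1,x,y)$ on $\mathcal M\times\mathbb R^3$, and let $\Delta$ be the span of their Lie algebra at a point. We use two standard facts \cite{jurdjevic}. The flows of analytic fields map $\Delta$ at one point onto $\Delta$ at the image point. Under full rank, the set reachable from a point in forward time has nonempty interior.

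The space $\Delta$ does not depend on the $\mathbb R^3$ coordinates, and it projects onto the tangent space of $\mathcal M$. The flows act as the identity on vectors tangent to $\mathbb R^3$. By Result 2, the subspace
\[
E=\{w\in\mathbb R^3:(0;w)\in\Delta\}
\]
is therefore the same at all points. As before, $\Delta$ contains $(\partial_\chi;0)$ and $(X_P;0)$, and hence $(X_0;1,x,y)$. At a Bloch wave $X_0$ vanishes, so $(1,x,y)\in E$ for every Bloch point. These points are not collinear, so $E=\mathbb R^3$ and the extended system has full rank.

Its reachable set then contains $\{p\}\times B$ for some $p\in\mathcal M$ and some open ball $B$. Appending one fixed drive from $p$ back to the initial point puts a translate of $B$ inside $\Sigma$. By addition, $\Sigma$ contains balls of arbitrarily large radius.

Now let $z$ be interior to $\mathcal K$. Choose $w_1,w_2,w_3\in\Sigma$ whose averages form a triangle with $z$ in its interior. They are a basis in which $(1,z)$ has positive coefficients. Choose a ball in $\Sigma$ with center $w_0$ and radius larger than $\sum_{i=1}^3|w_i|$. For large $T$ we have $T(1,z)-w_0=\sum_i\beta_iw_i$ with all $\beta_i>0$. Then
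\[
T(1,z)=\sum_i\lfloor\beta_i\rfloor w_i+\Big[w_0+\sum_i(\beta_i-\lfloor\beta_i\rfloor)w_i\Big]
\]
belongs to $\Sigma$, which proves (b).

Suppose that (c) fails. By convexity, there is $\xi\neq0$ with $\xi\cdot z\leq0$ on $\mathcal K$. For a finite switching pattern $\gamma$ started at $p\in\mathcal M$, let $\gamma p$ be the end point and put
\[
G_\gamma(p)=\int\xi\cdot(x,y)\,dt .
\]
Completing the trajectory to a cycle shows that $G_\gamma(p)\leq C$, with $C$ independent of $\gamma$ and $p$. The function $W=\sup_\gamma G_\gamma$ is lower semicontinuous, takes values in $[0,C]$, and satisfies
\[
W(p)\geq G_\gamma(p)+W(\gamma p).
\]

The matrices $\sin q$ and $\sin q\,\sigma_z$ are traceless, so $x$ and $y$ have zero mean on $\mathcal M$. Since the flows preserve volume, the two sides of the inequality have the same integral. Equality thus holds almost everywhere, and $G_\gamma\geq-C$ everywhere by continuity. Applied to many repetitions of a cycle, this forces $\xi\cdot(\bar x,\bar y)=0$ for every cycle. That is impossible because $\Sigma$ contains a ball, which proves (c).

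\subsection{Attainable intensities and the limit on counterflow}

To obtain explicit intensities we also allow \emph{pauses}, during which $F=0$ and $\chi$ is held fixed. This adds the volume-preserving field $X_0$, and the proof of Result 3 is unchanged. Pausing indefinitely at a Bloch wave shows that the enlarged set $\mathcal K$ contains $\mathcal B$. Hence \emph{every interior point of $\mathcal B$ is produced exactly by a periodic two-frequency drive with pauses}, from any given initial state.

Define
\begin{equation}
\Omega(q)=\sqrt{\delta^2\cos^2q+J_c^2},\qquad s_q=\frac{\delta\cos q}{\Omega(q)},
\end{equation}
and let $\Lambda$ be the convex hull of a figure-eight curve,
\begin{equation}
\Lambda=\operatorname{conv}\{(\sin q,\pm s_q\sin q):q\in\mathbb R\}.
\end{equation}

\medskip\noindent\textbf{Result 4.} \emph{Fix $J_a$, $J_b$ and $J_c$.}

\emph{(a) Every point of $\Lambda$ lies within $O(1/N)$ of $\mathcal B$, uniformly in $U$.}

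\emph{(b) If $|u|\geq2\sqrt{\delta^2+J_c^2}$, then $\mathcal B$ contains $(x,\tilde sy)$ for all $(x,y)\in\mathcal R$, where $\tilde s=\sqrt{1-4J_c^2/u^2}$.}

\emph{(c) As $N\to\infty$ and $U\mathcal N\to0$, every long-time limit point of $(\bar x,\bar y)$ lies within $o(1)$ of $\Lambda$. This is uniform over all initial states and all locally integrable $F(t)$, however large.}
\medskip

For (a) and (b), choose the sign in Eq.~(\ref{bloch}) opposite to that of $u$, counting $u=0$ as positive. The equation becomes
\[
g(s)\equiv s\left(|u|-\frac{J_c}{\sqrt{1-s^2}}\right)=\operatorname{sgn}(u)\,\delta\cos q .
\]
The function $g$ is odd and tends to $-\infty$ as $s\to1$.

Since $g(|s_q|)\geq-|\delta\cos q|$, there is a solution with $|s|\geq|s_q|$ whose sign is opposite to that of the right-hand side. Its current obeys $|y|\geq|s_q\sin q|$, and $y$ changes sign with $\sin2q$. Take a real $q_0$ farther than $\pi/N$ from the multiples of $\pi/2$. The allowed momenta nearest to $q_0$ and to $\pi-q_0$ give two Bloch points with $x=\sin q_0+O(1/N)$ and opposite signs of $y$. The segment between them passes within $O(1/N)$ of both points $(\sin q_0,\pm s_{q_0}\sin q_0)$. The other values of $q_0$ follow because the curve is Lipschitz, and convexity gives (a).

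Under the hypothesis of (b), $g(\tilde s)=\sqrt{u^2/4-J_c^2}\geq|\delta|$. Every allowed $q$ then has one solution with $s\geq\tilde s$ and another with $s\leq-\tilde s$. Thus $(\sin q,\pm\tilde s\sin q)\in\mathcal B$, which gives (b).

For (c), rescale $\psi$ to unit norm. Then $i\dot\psi=(h-FP)\psi+\zeta$, where $\|\zeta\|\leq|U|\mathcal N=o(1)$. In momentum space,
\[
h=-(J_a+J_b)\cos q-\Omega\,\Xi,\qquad \Xi=\frac{J_c\sigma_x+\delta\cos q\,\sigma_z}{\Omega},
\]
and the Pauli algebra gives
\begin{equation}\label{split}
\sin q\,\sigma_z=s_q\sin q\;\Xi+i[h,Y],\qquad Y=\frac{J_c\sin q}{2\Omega^2}\,\sigma_y .
\end{equation}
As $\Xi$ has eigenvalues $\pm1$, the point $(\langle\sin q\rangle,\langle s_q\sin q\,\Xi\rangle)$ always lies in $\Lambda$. It remains to show that $\langle i[h,Y]\rangle$ has a small time average.

The matrix $Y'=(1-P)Y(1-P)$ commutes with $P$. Hence $\partial_t\langle Y'\rangle=\langle i[h,Y']\rangle+o(1)$, and the long-time average of $\langle i[h,Y']\rangle$ is $o(1)$. The remainder obeys
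\begin{align}
|\langle i[h,Y-Y']\rangle|\leq{}&2\|h\|\,\|PY\psi\|+2\|PYh\psi\|\nonumber\\
&+2\|h\|\,\|PYP\| .
\end{align}
Both $Y$ and $Yh$ are smooth, periodic and odd in $q$. It suffices to show, for any such matrix function $A(q)$, that $\|PAP\|$ and the long-time average of $\|PA\psi\|^2$ are $o(1)$. We adapt the argument of the RAGE theorem \cite{reed}.

The nonzero block of $PAP$ is $N^{-1}\sum_qA(q)$, a Riemann sum for a vanishing integral. The same holds for the odd functions $A_{t'}=Ae^{iht'}$ and $A_{t'}h$, uniformly for $0\leq t'\leq\tau$ at fixed $\tau$. The vector $\eta=(1-P)\psi$ satisfies an equation in which $F$ does not appear,
\[
i\dot\eta=h\eta+[h,P]\psi+(1-P)\zeta .
\]
Consequently the $t'$ derivative of $PA_{t'}\eta(t+t')$ has norm at most
\[
\|PA_{t'}hP\|+\|h\|\,\|PA_{t'}P\|+\|A\|\,\|\zeta\|=o(1).
\]
It follows that $PA\psi(t)=PA_{t'}\psi(t+t')+o(1)$, uniformly in $t$ and $F$.

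Averaging over $t$ and $t'$ bounds the long-time average of $\|PA\psi\|^2$ by $\|\Pi\|+o(1)$, where $\Pi=\tau^{-1}\int_0^\tau A_{t'}^\dagger PA_{t'}\,dt'$. Moreover,
\[
\|\Pi\|^2\leq\operatorname{Tr}\Pi^2=\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau\|\Gamma(t_1-t_2)\|_{\rm HS}^2\,dt_1dt_2+o(1),
\]
with the Hilbert-Schmidt norm of
\[
\Gamma(t)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,A\,e^{iht}A^\dagger .
\]
The two bands $-(J_a+J_b)\cos q\pm\Omega$ are analytic and nonconstant, so each has finitely many critical points. By the Riemann-Lebesgue lemma, $\Gamma(t)\to0$ as $|t|\to\infty$. Letting $\tau\to\infty$ last proves (c).

Maximizing $s_q^2\sin^2q$ over $\cos^2q$ gives the largest value of $|y|$ in $\Lambda$,
\begin{equation}\label{ymax}
y_{\max}=\frac{\sqrt{\delta^2+J_c^2}-J_c}{|\delta|}.
\end{equation}
By symmetry, $\Lambda$ contains the purely chiral points $(0,\pm y_{\max})$. On long rings this counterflow can be approached at every interaction strength, and in the weakly interacting limit no waveform exceeds it. For the hoppings $J_a=J_c=1$ and $J_b=0.6$ of Ref.~\cite{lai}, $y_{\max}\approx0.19$. Strong interactions raise the attainable counterflow to the kinematic limit, by part (b).

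At $U=0$ the counterflow can also be made steady. A superposition of Bloch waves with distinct momenta can be prepared by Result 2, and its currents stay constant once $F$ is turned off.

\section{Summary and Outlook}\label{summary}

A local cosine drive with two available frequencies controls the interacting ring ladder completely, exactly when $J_c\neq0$, $J_a\neq J_b$ and $\sin N\theta\neq0$. The flux links the even and odd modes of each ring into one chain, the hopping bias distinguishes the two chains, and the rung coupling joins them. The interaction cannot obstruct this, because it is invariant under sign reversals of the chain modes.

Periodic switching sustains chiral and antichiral mean-field currents in both directions at every interaction strength. With pauses, the attainable dc region is asymptotically $\Lambda$ for long, weakly interacting rings, and it tends to the full range $\mathcal R$ at strong interaction.

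Our control results establish existence. They do not give the switching times, the size of $T_*$, or the stability of the periodic orbits. Result 1 shows that the preparation time of an appreciable current grows at least linearly with $N$, and it would be useful to know whether this scaling can be achieved. The exact dc region at intermediate interaction, and the long-time currents under a single unswitched frequency, also remain open.

\begin{thebibliography}{99}
\bibitem{cooper} N. R. Cooper, J. Dalibard, and I. B. Spielman, Rev. Mod. Phys. \textbf{91}, 015005 (2019).
\bibitem{eckardt} A. Eckardt, Rev. Mod. Phys. \textbf{89}, 011004 (2017).
\bibitem{atala} M. Atala \emph{et al.}, Nat. Phys. \textbf{10}, 588 (2014).
\bibitem{impertro} A. Impertro \emph{et al.}, arXiv:2412.09481.
\bibitem{haug1} T. Haug, L. Amico, R. Dumke, and L.-C. Kwek, arXiv:1612.09109.
\bibitem{polo} J. Polo \emph{et al.}, arXiv:2410.17318.
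\bibitem{mizuno} S. Mizuno, K. Fujimoto, and Y. Kawaguchi, arXiv:2304.01578.
\bibitem{haug2} T. Haug, R. Dumke, L.-C. Kwek, C. Miniatura, and L. Amico, Phys. Rev. Research \textbf{3}, 013034 (2021).
\bibitem{briongos} H. Briongos-Merino, F. Isaule, B. Juli\'a-D\'iaz, and M. Guilleumas, arXiv:2507.22822.
\bibitem{schirmer} S. G. Schirmer, I. C. H. Pullen, and P. J. Pemberton-Ross, arXiv:0801.0721.
\bibitem{wang1} X. Wang, P. Pemberton-Ross, and S. G. Schirmer, arXiv:1012.3695.
\bibitem{burgarth} D. Burgarth, S. Bose, C. Bruder, and V. Giovannetti, Phys. Rev. A \textbf{79}, 060305(R) (2009).
\bibitem{wang2} X. Wang, D. Burgarth, and S. Schirmer, Phys. Rev. A \textbf{94}, 052319 (2016).
\bibitem{nersesyan} V. Nersesyan, arXiv:2611.29575.
\bibitem{lai} L. Q. Lai, \emph{Dynamics of interacting bosons in a two-leg ring ladder with artificial magnetic flux and ac-driven modulations}, arXiv:2511.21445 (November 2025).
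\bibitem{byers} N. Byers and C. N. Yang, Phys. Rev. Lett. \textbf{7}, 46 (1961).
\bibitem{lieb} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{oszmaniec} M. Oszmaniec and Z. Zimbor\'as, Phys. Rev. Lett. \textbf{119}, 220502 (2017); theorem numbering as in arXiv:1705.11188.
\bibitem{lobry} C. Lobry, SIAM J. Control \textbf{12}, 1 (1974).
\bibitem{jouan} P. Jouan, arXiv:1004.5224.
\bibitem{ziemian} K. Ziemian, Fund. Math. \textbf{146}, 189 (1995).
\bibitem{mane} R. Ma\~n\'e, Nonlinearity \textbf{9}, 273 (1996).
\bibitem{jurdjevic} V. Jurdjevic, \emph{Geometric Control Theory} (Cambridge University Press, 1997), Chaps.~2 and 3.
\bibitem{reed} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory} (Academic Press, 1979).
\end{thebibliography}

\end{document}
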